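\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Pek}{\mathrm{Pek}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The Fr\"ohlich Polaron at Strong Coupling: A Short Proof of the Lower Bound on the Energy-Momentum Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textsc{Abstract}. We give a short proof of the asymptotically sharp lower bound, due to Brooks and Seiringer, on the energy-momentum relation of the strongly coupled Fr\"ohlich polaron in $\R^3$. The proof includes the quantum correction to the Pekar energy, for which it gives an improved error term. Its main step writes the phonon field of an arbitrary state as a classical field plus vacuum noise, by means of the Gaussian logarithmic Sobolev and transport inequalities.
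\end{abstract}

\section{Introduction and Main Results}

An electron in a polar crystal deforms the lattice and has to carry this deformation along when it moves. Landau and Pekar \cite{LP} predicted that, for large coupling constant $\alpha$, the resulting quasi-particle has mass $\alpha^4m$ with an explicit constant $m$. For Fr\"ohlich's model \cite{F37}, Brooks and Seiringer proved the corresponding lower bound on the energy at fixed total momentum \cite{BS2}, building on their analysis of the ground state energy \cite{BS1}. We give a proof of this bound that uses no result from either paper.

In strong coupling units, the Hamiltonian and the total momentum act on $L^2(\R^3)\otimes\mathcal F(L^2(\R^3))$ as
\[
\HH:=-\Delta_x-a(v_x)-a^\dagger(v_x)+\NN,\qquad
\mathbb P:=\frac1i\nabla_x+\alpha^2\int k\,a_k^\dagger a_k\dd k .
\]
Here $[a(f),a^\dagger(g)]=\alpha^{-2}\la f,g\ra$, $\NN:=\int a_k^\dagger a_k\dd k$, and $v_x:=v(\cdot-x)$ with $v(y):=\pi^{-3/2}|y|^{-2}$. The interaction is the form limit of its ultraviolet regularizations. By the commutator bound of Lieb and Yamazaki \cite{LY}, $\HH$ has the same form domain as $-\Delta_x+\NN$, and
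\begin{equation}\label{eq:LY}
-\Delta_x+\NN\le 2\HH+C
\end{equation}
uniformly in $\alpha\ge1$. The energy-momentum relation is $E_\alpha(P):=\inf\{E:(P,E)\in\sigma(\mathbb P,\HH)\}$.

The classical counterpart of $\HH$ is the Pekar functional\footnote{We normalize $V_\phi$ so that it matches the interaction in $\HH$, as in \cite{BS1,Br}. One has $v*\phi=2\sqrt\pi(-\Delta)^{-1/2}\phi$. The value of this constant plays no role below.}
\[
\mathcal F^\Pek(\phi):=\|\phi\|^2+\inf\sigma(-\Delta+V_\phi),\qquad V_\phi:=-2v*\operatorname{Re}\phi .
\]
It has a unique radial minimizer $\varphi=\varphi^\Pek$ \cite{Li}. Let $e^\Pek$ be its minimum, and let $H^\Pek$ be its Hessian, defined by $\mathcal F^\Pek(\varphi+t\eta)=e^\Pek+t^2\la\eta,H^\Pek\eta\ra+o(t^2)$ for real $\eta$. We set
\[
m:=\frac23\|\nabla\varphi\|^2,\qquad e_\alpha:=e^\Pek-\frac1{2\alpha^2}\Tr\Big[1-\sqrt{H^\Pek}\Big].
\]
The following is \cite[Theorem 1.1]{BS2}, with an explicit exponent.

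\begin{theorem}\label{thm:main}
For every $0<w<\frac1{12}$ there is an $\alpha_0$ such that
\begin{equation}\label{eq:main}
E_\alpha(P)\ge e_\alpha+\min\Big\{\frac{|P|^2}{2\alpha^4m},\,\alpha^{-2}\Big\}-\alpha^{-(2+w)}
\end{equation}
for all $P\in\R^3$ and all $\alpha\ge\alpha_0$.
\end{theorem}

The upper bound of Mitrouskas, My\'sliwy and Seiringer \cite{MMS} shows that \eqref{eq:main} is asymptotically sharp. As explained in \cite{BS2}, the two bounds and an inequality of Polzer \cite{Po} imply that the effective mass is at most $\alpha^4m(1+o(1))$. The reverse inequality is due to Brooks \cite{Br}. A lower bound on $E_\alpha(P)$ of a different kind, in terms of the vacuum overlap and the spectral gap, was recently obtained in \cite{Po2}.

Our argument also gives the main theorem of \cite{BS1}, where the error is $\alpha^{-(2+s)}$ with $s<\frac1{29}$, in the following stronger form.

\begin{cor}\label{cor:gs}
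For large $\alpha$, one has $\inf\sigma(\HH)\ge e_\alpha-C\alpha^{-12/5}$.
\end{cor}

\textbf{Proof strategy of Theorem \ref{thm:main}.} The main difficulty is to show that, at low energy, the field is close to a translate of $\varphi$. In \cite{BS1,BS2} this is done with a quantum de Finetti theorem and a sequence of localizations of the phonon density, along which both energy and momentum have to be tracked. We work in the Schr\"odinger representation instead, where a state assigns a probability distribution to the field $\phi$. We show that one can write
\[
\phi=\xi+\zeta ,
\]
where $\zeta$ is distributed like the field in the vacuum and is independent of the position of the polaron, and where the mean of $\|\xi\|^2$ is at most $\la\NN\ra+C\alpha^{-2}\log\alpha$. Treating $\xi$ as a classical field, the coercivity of the Pekar functional then shows that $\phi$ lies within distance $\alpha^{-1}\sqrt{\log\alpha}$ of a minimizer, in a weak norm and in mean square.

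This estimate is accurate enough to remove the large wavenumbers from the interaction. It also allows us to localize $\phi$ to balls of radius $\alpha^{-4/5}$. On such a ball the cubic Taylor remainder is negligible in \emph{all} directions, so the zero modes of $H^\Pek$ require no change of coordinates. The momentum constraint is handled by a Lagrange multiplier, which becomes a small perturbation once the wave function is replaced by its modulus.

Several ingredients are borrowed. From \cite{BS2} we take the Lagrange multiplier for a truncated momentum, and the observation that a phonon above the cut-off costs the energy $\alpha^{-2}$. The localization of the electron follows Lieb and Thomas \cite{LT}, and our weak norm is a version of the Lieb--Yamazaki commutator \cite{LY}. Frank and Seiringer \cite{FS} expanded the electron energy in a weak norm, and separated fields near to and far from the minimizer, for the confined polaron. The radius of our balls is that of Simon's proof of the harmonic approximation \cite{Si}. Lower bounds on field Hamiltonians by logarithmic Sobolev inequalities go back to Federbush \cite{Fe} and Gross \cite{Gr}, and Aida \cite{Ai} combined them with localization in the semi-classical limit on Wiener space. The comparison of Dirichlet form, entropy and transport cost is familiar from \cite{OV}. We have not found the decomposition of $\phi$, or our treatment of the multiplier, in the polaron literature.

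Besides \eqref{eq:LY}, the proof relies on three known properties of the classical Pekar problem and on the Gaussian inequalities of Gross, Talagrand and Dudley. Each is stated where it is needed.

\medskip
\textbf{Outline.} Section \ref{sec:red} deduces Theorem \ref{thm:main} from two operator inequalities, Theorems \ref{thm:lagr} and \ref{thm:uv}. Section \ref{sec:conc} contains the decomposition of the field, the concentration estimate and the proof of Theorem \ref{thm:uv}. Theorem \ref{thm:lagr} is proved in Section \ref{sec:proof}. Two auxiliary lemmas are proved in Appendix \ref{sec:app}.

\section{Reduction to Two Operator Inequalities}\label{sec:red}

Throughout the paper we use the parameters
\[
h:=\alpha^{-2},\qquad \epsilon:=h|\log h|,\qquad \Lambda:=h^{-1/12},\qquad \delta:=h^{2/5},\qquad L:=h^{-1},
\]
and assume that $h$ is sufficiently small. The letters $c,C$ denote positive constants that are independent of all parameters and may change from line to line. We write $\phi^>:=\mathds 1(|\nabla|>\Lambda)\phi$. Let $\HH_\Lambda$ be the operator obtained from $\HH$ by replacing $v_x$ with $v_x-v_x^>$, and let
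\[
\Upsilon:=\int_{|k|\le\Lambda}k_1\,a_k^\dagger a_k\dd k .
\]

\begin{theorem}\label{thm:lagr}
For all $\lambda\in\R$ with $\lambda^2\le 2h/m$,
\[
\HH-\lambda\Upsilon\ge e_\alpha-\frac m2\lambda^2-Ch^{6/5}.
\]
\end{theorem}

\begin{theorem}\label{thm:uv}
One has $\pm(\HH-\HH_\Lambda)\le C\Lambda^{-1/2}\big(\HH-e^\Pek+C\epsilon\big)$.
\end{theorem}

Corollary \ref{cor:gs} is the case $\lambda=0$ of Theorem \ref{thm:lagr}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By rotation invariance we may take $P=(p,0,0)$ with $p\ge0$. Since $e_\alpha\le e^\Pek$, we may also assume $E_\alpha(P)\le e^\Pek+h$. Choose a unit vector $\Psi$ in the joint spectral subspace where $|\mathbb P_1-p|\le1$ and $\HH\le E_\alpha(P)+h^2$. Then $\|\nabla_x\Psi\|\le C$ by \eqref{eq:LY}, and Theorem \ref{thm:uv} gives
\begin{equation}\label{eq:red1}
E_\alpha(P)\ge\la\Psi,\HH_\Lambda\Psi\ra-C\Lambda^{-1/2}\epsilon .
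\end{equation}

Factorize the Fock space into the modes $|k|\le\Lambda$ and $|k|>\Lambda$. Then $\HH_\Lambda=\HH_<\otimes1+1\otimes\NN_>$, where $\HH_<$ is the restriction of the form $\HH$ to states without phonons in the second factor. Let $\Pi$ be the projection onto these states, and put $\Psi_0:=\Pi\Psi$ and $\Psi_1:=\Psi-\Psi_0$. We have $\NN_>\ge h(1-\Pi)$, and $\HH_<\ge e_\alpha-Ch^{6/5}$ by Corollary \ref{cor:gs}. Hence
\begin{equation}\label{eq:red2}
\la\Psi,\HH_\Lambda\Psi\ra\ge\la\Psi_0,\HH\Psi_0\ra+(e_\alpha+h)\|\Psi_1\|^2-Ch^{6/5}.
\end{equation}

The projection $\Pi$ commutes with $\mathbb P_1$ and $\nabla_x$, and $\Upsilon\Psi_0=h(\mathbb P_1-\frac1i\partial_{x_1})\Psi_0$. Therefore $\la\Psi_0,\Upsilon\Psi_0\ra\ge hp\|\Psi_0\|^2-Ch$. We apply Theorem \ref{thm:lagr} with $\lambda:=\min\{hp/m,\sqrt{2h/m}\}$. Since $\lambda hp\ge m\lambda^2$ and $\lambda h\le Ch^{3/2}$, this gives
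\begin{equation}\label{eq:red3}
\la\Psi_0,\HH\Psi_0\ra\ge\Big(e_\alpha+\frac m2\lambda^2\Big)\|\Psi_0\|^2-Ch^{6/5}.
\end{equation}
Finally, $\frac m2\lambda^2=\min\{\frac{h^2p^2}{2m},h\}$. Thus \eqref{eq:red1}--\eqref{eq:red3} yield \eqref{eq:main} with the error $C\Lambda^{-1/2}\epsilon\le C\alpha^{-2-1/12}\log\alpha$.
\end{proof}

\section{Concentration near the Pekar Minimizers}\label{sec:conc}

\subsection{The Classical Problem}

For $u\in H^1(\R^3)$ with $\|u\|=1$, let $\sigma_u:=v*|u|^2$ and $\mathcal E(u):=\|\nabla u\|^2-\|\sigma_u\|^2$. Completing the square gives, for real $\xi\in L^2(\R^3)$,
\begin{equation}\label{eq:square}
\la u,(-\Delta+V_\xi)u\ra+\|\xi\|^2=\mathcal E(u)+\|\xi-\sigma_u\|^2 .
\end{equation}
We use the following known facts. The different normalizations in the references are related by scaling.
\begin{itemize}
\item[(P1)] The minimum $e^\Pek$ of $\mathcal E$ is attained at a unique positive radial function $\psi$, and $\varphi=\sigma_\psi$. The function $\psi$ is smooth and decays exponentially together with its derivatives. In particular, $\varphi\in H^n(\R^3)$ for all $n$. The operator $A:=-\Delta+V_\varphi-e^\Pek+\|\varphi\|^2$ is non-negative, its kernel is spanned by $\psi$, and it has a spectral gap. See \cite{Li,MV}.
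\item[(P2)] With $\psi_y:=\psi(\cdot-y)$, every normalized $u\in H^1(\R^3)$ satisfies
\[
\mathcal E(u)\ge e^\Pek+c\min_{y\in\R^3,\,\theta\in\R}\|u-e^{i\theta}\psi_y\|_{H^1}^2 .
\]
This is \cite[Lemma 2.6]{FRS}, which rests on the non-degeneracy proved in \cite{Le}.
\item[(P3)] The operator $K:=1-H^\Pek$ is trace class and satisfies $0\le K\le1$. For real $\eta$,
\[
K[\eta]:=\la\eta,K\eta\ra=\sup_{0\ne q\perp\psi}\frac{\la q,V_\eta\psi\ra^2}{\la q,Aq\ra},
\]
where $q$ runs over real functions in $H^1(\R^3)$. This is the formula of second order perturbation theory, see \cite[Lemma 1.1]{MMS}.
\end{itemize}
We denote the translates of $\varphi,A,K$ by $\varphi_y,A_y,K_y$. Let $B_R\subset\R^3$ be the ball of radius $R$ around the origin, and let
\[
Y:=h\mathbb Z^3\cap B_{2L},\qquad\text{so that}\qquad h\log|Y|\le C\epsilon .
\]
The following routine variant of (P2) is verified in the appendix.

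\begin{lem}\label{lem:coerc}
If $u\in H^1(\R^3)$ is non-negative, normalized and vanishes outside $B_L$, then $\mathcal E(u)\ge e^\Pek+c\min_{y\in Y}\|u-\psi_y\|_{H^1}^2-Ch^2$.
\end{lem}

\subsection{The Schr\"odinger Representation}

We first restrict the class of states on which Theorems \ref{thm:lagr} and \ref{thm:uv} have to be tested. Fix a real $\vartheta\in C_c^\infty(B_1)$ with $\|\vartheta\|=1$. For a unit vector $\Psi$ in the form domain, let $\Psi_s(x):=L^{-3/2}\vartheta((x-s)/L)\Psi(x)$. Then $\int\|\Psi_s\|^2\dd s=1$ and
\[
\int\la\Psi_s,\HH\Psi_s\ra\dd s=\la\Psi,\HH\Psi\ra+h^2\|\nabla\vartheta\|^2 .
\]
For $\Upsilon$ and $\HH-\HH_\Lambda$ the same identity holds without the last term. All three operators are translation invariant, and an error $Ch^2$ is negligible in both theorems. It therefore suffices to consider states that vanish for $x\notin B_L$.

Next, take an increasing sequence of finite-dimensional spaces of real functions $X\subset L^2(\R^3)$, whose union is dense in the real $L^2$-space, and which contain $\varphi_y$ for all $y\in Y$. The projections onto the Fock spaces over $X+iX$ converge strongly to $1$. They commute with $-\Delta_x+\NN$ and with functions of $x$. By continuity of the forms, we may thus assume that all phonons lie in $X+iX$ for one such $X$. \emph{No constant below depends on $X$.}

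Let $\mu$ be the centered Gaussian measure on $X$ with covariance $\frac h4\mathds 1$. The Fock space over $X+iX$ is identified with $L^2(X,\mu)$ in such a way that, for $g\in X$,
\[
a(g)=\la g,D\ra,\qquad a(g)+a^\dagger(g)=2\la g,\phi\ra,\qquad\text{where } D:=\tfrac h2\nabla_\phi .
\]
States are now functions $\Psi(x,\phi)$ on $\R^3\times X$. Double integrals, and norms of such functions, refer to the measure $\mathrm dx\,\mu(\mathrm d\phi)$. We call $\Psi$ \emph{admissible} if $\Psi$, $\nabla_x\Psi$ and $D\Psi$ are square integrable and $\Psi$ vanishes for $x\notin B_L$. For admissible $\Psi$,
\begin{align}
\la\Psi,\HH\Psi\ra&=\|\nabla_x\Psi\|^2+\|D\Psi\|^2+\iint V_\phi(x)|\Psi|^2,\label{eq:formH}\\
\la\Psi,(\HH-\HH_\Lambda)\Psi\ra&=\iint V_{\phi^>}(x)|\Psi|^2,\label{eq:formUV}\\
\la\Psi,\Upsilon\Psi\ra&=\iint\la D\Psi,-iJD\Psi\ra,\qquad J:=\mathds 1(|\nabla|\le\Lambda)\,\partial_1 .\label{eq:formP}
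\end{align}
The operator $J$ on $L^2(\R^3)$ is real and antisymmetric, with norm at most $\Lambda$.

Under $\mu$, the $L^2$-norm of the field diverges with the dimension of $X$. We therefore measure real fields $\phi\in L^2(\R^3)$ in the weaker norm
\[
\|\phi\|_*:=\sup_{x\in\R^3}\frac{|(U_\phi(x),\nabla U_\phi(x))|}{\omega(x)},\qquad U_\phi:=(1-\Delta)^{-1}v*\phi,\qquad\omega(x):=1+\frac{|x|}L .
\]
Its properties are proved in the appendix.

\begin{lem}\label{lem:norm}
For real $\phi\in L^2(\R^3)$, real $q\in H^1(\R^3)$ and $y,y'\in Y$, the following hold.
\begin{itemize}
\item[(a)] $\|\phi\|_*\le C\|\phi\|$ and $\|\phi^>\|_*\le C\Lambda^{-1/2}\|\phi\|$.
\item[(b)] $|\la\phi,v*(\psi_yq)\ra|\le C\|\phi\|_*\|q\|_{H^1}$ and $|\la\phi,v*q^2\ra|\le C\|\phi\|_*\|\omega q\|\,\|q\|_{H^1}$.
\item[(c)] $\int\|\zeta\|_*^2\,\mu(\mathrm d\zeta)\le C\epsilon$ and $\int\|\zeta^>\|_*^2\,\mu(\mathrm d\zeta)\le C\Lambda^{-1}\epsilon$.
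\item[(d)] $c\min\{|y-y'|,1\}\le\|\varphi_y-\varphi_{y'}\|_*\le C|y-y'|$.
\end{itemize}
\end{lem}

Let $u\in H^1(\R^3)$ be real and normalized with $\|\omega u\|\le C$, for instance supported in $B_L$, and let $y\in Y$. Then $q:=u-\psi_y$ satisfies $\|\omega q\|\le C$, and $\sigma_u-\varphi_y=v*(2\psi_yq+q^2)$. Hence
\begin{equation}\label{eq:lip}
|\la\phi,\sigma_u-\varphi_y\ra|\le C\|\phi\|_*\|u-\psi_y\|_{H^1},\qquad\|\sigma_u-\varphi_y\|\le C\|u-\psi_y\|_{H^1}.
\end{equation}
The first bound follows from (b). The second follows from the first and (a), with $\phi=\sigma_u-\varphi_y$.

\subsection{Decomposition of the Field}

For a probability measure $\nu$ on $X$ with a density relative to $\mu$, let $S(\nu):=\int\log\frac{\mathrm d\nu}{\mathrm d\mu}\dd\nu$. We recall two dimension-free inequalities, written for the covariance $\frac h4$. The logarithmic Sobolev inequality of Gross \cite{Gr} states that
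\begin{equation}\label{eq:gross}
\frac h2S(F^2\mu)\le\int\|DF\|^2\dd\mu\qquad\text{if }\int F^2\dd\mu=1 .
\end{equation}
The transport inequality of Talagrand \cite{Ta} states that there is a pair of random variables $(\phi,\zeta)$, with marginal laws $\nu$ and $\mu$, such that
\begin{equation}\label{eq:tal}
\EE\|\phi-\zeta\|^2\le\frac h2S(\nu).
\end{equation}

\begin{lem}\label{lem:coupling}
Let $F:X\to[0,\infty)$ satisfy $\int F^2\dd\mu=1$ and $\int\|DF\|^2\dd\mu<\infty$, and let $y:X\to Y$ be measurable. Then there are $X$-valued random variables $\xi,\zeta$ such that $\phi:=\xi+\zeta$ has law $F^2\mu$, the variable $\zeta$ has law $\mu$ and is independent of $y(\phi)$, and
\[
\EE\|\xi\|^2\le\int\|DF\|^2\dd\mu+\frac h2\log|Y| .
\]
\end{lem}

\begin{proof}
Let $\nu:=F^2\mu$ and $p_j:=\nu(\{y(\phi)=j\})$ for $j\in Y$. If $p_j>0$, let $\nu_j$ be $\nu$ conditioned on $\{y(\phi)=j\}$. These events are disjoint, so
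\[
\sum_jp_jS(\nu_j)=S(\nu)-\sum_jp_j\log p_j\le S(\nu)+\log|Y| .
\]
Select $j$ with probability $p_j$, then draw $(\phi,\zeta)$ from the coupling \eqref{eq:tal} of $\nu_j$ and $\mu$, and set $\xi:=\phi-\zeta$. The law of $\phi$ is $\nu$, and $y(\phi)=j$ almost surely. The conditional law of $\zeta$ is $\mu$ for every $j$. Finally $\EE\|\xi\|^2\le\frac h2\sum_jp_jS(\nu_j)$, and the claim follows from \eqref{eq:gross}.
\end{proof}

The next theorem is the main step of the paper. Let $d(\phi):=\min_{y\in Y}\|\phi-\varphi_y\|_*$.

\begin{theorem}\label{thm:conc}
Every admissible $f\ge0$ with $\|f\|=1$ satisfies
\[
\iint d(\phi)^2f^2+\Lambda^{1/2}\big|\la f,(\HH-\HH_\Lambda)f\ra\big|\le C\big(\la f,\HH f\ra-e^\Pek+C\epsilon\big).
\]
\end{theorem}

\begin{proof}
Let $F(\phi):=\|f(\cdot,\phi)\|_{L^2(\R^3)}$, and let $u=u_\phi:=f(\cdot,\phi)/F(\phi)$ where $F(\phi)>0$. By the Cauchy--Schwarz inequality, $\int\|DF\|^2\dd\mu\le\|Df\|^2$. Let $y=y(\phi)\in Y$ minimize $\|u_\phi-\psi_y\|_{H^1}$, with ties resolved by a fixed ordering of $Y$. We apply Lemma \ref{lem:coupling} to $F$ and $y$. Then $u$ and $y$ become random variables, as does
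\[
r:=\big(\|u-\psi_y\|_{H^1}^2+\|\xi-\varphi_y\|^2\big)^{1/2},
\]
and $\EE r^2$ is finite.

Since $\zeta$ is centered and independent of $y$, we have $\EE\la\varphi_y,\zeta\ra=0$. Therefore \eqref{eq:formH}, Lemma \ref{lem:coupling} and \eqref{eq:square} give
\begin{align*}
\la f,\HH f\ra+C\epsilon&\ge\EE\big[\la u,(-\Delta+V_{\xi+\zeta})u\ra+\|\xi\|^2\big]\\
&=\EE\big[\mathcal E(u)+\|\xi-\sigma_u\|^2-2\la\sigma_u-\varphi_y,\zeta\ra\big].
\end{align*}
By Lemma \ref{lem:coerc} and the second bound in \eqref{eq:lip},
\[
\mathcal E(u)+\|\xi-\sigma_u\|^2\ge e^\Pek+cr^2-Ch^2 .
\]
By the first bound in \eqref{eq:lip}, $2|\la\sigma_u-\varphi_y,\zeta\ra|\le\frac c2r^2+C\|\zeta\|_*^2$. With Lemma \ref{lem:norm}(c) we conclude that
\begin{equation}\label{eq:r}
\EE r^2\le C\big(\la f,\HH f\ra-e^\Pek+C\epsilon\big).
\end{equation}

It remains to bound both terms in the theorem by $C(\EE r^2+\epsilon)$. For the first one, this follows from $d(\phi)\le\|\xi-\varphi_y\|_*+\|\zeta\|_*$ and Lemma \ref{lem:norm}(a),(c). For the second one, \eqref{eq:formUV} gives $\la f,(\HH-\HH_\Lambda)f\ra=-2\,\EE\la\sigma_u,\phi^>\ra$. We write
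\[
\la\sigma_u,\phi^>\ra=\big\la\sigma_u-\varphi_y,(\xi-\varphi_y)^>+\zeta^>\big\ra+\big\la\varphi_y^>,\sigma_u-\varphi_y+\xi\big\ra+\la\varphi_y^>,\zeta\ra .
\]
By \eqref{eq:lip} and Lemma \ref{lem:norm}(a), the first term is bounded in modulus by
\[
Cr\big(\Lambda^{-1/2}r+\|\zeta^>\|_*\big)\le C\Lambda^{-1/2}\big(r^2+\Lambda\|\zeta^>\|_*^2\big).
\]
The second is bounded in modulus by $C\|\varphi^>\|(1+r^2)$, and $\|\varphi^>\|\le C\Lambda^{-13}=Ch\Lambda^{-1}$ by (P1). The third has mean zero. Taking expectations and using Lemma \ref{lem:norm}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uv}]
Replacing an admissible $\Psi$ by $|\Psi|$ does not increase \eqref{eq:formH} and does not change \eqref{eq:formUV}. The claim therefore follows from Theorem \ref{thm:conc}.
\end{proof}

\section{Proof of Theorem \ref{thm:lagr}}\label{sec:proof}

\subsection{Removal of the Phase}

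Let $\Psi$ be admissible. Then so is $f:=|\Psi|$, and $|\nabla_xf|\le|\nabla_x\Psi|$. Where $\Psi\ne0$, we have $(\overline\Psi/|\Psi|)D\Psi=Df+i\beta$ with an $X$-valued function $\beta$. Where $\Psi=0$, both $D\Psi$ and $Df$ vanish almost everywhere, see \cite[Chapter 6]{LL}, and we set $\beta=0$. Since $J$ is real and antisymmetric, we obtain, pointwise in $(x,\phi)$,
\begin{align*}
\|D\Psi\|^2-\lambda\la D\Psi,-iJD\Psi\ra&=\|Df\|^2+\|\beta\|^2+2\lambda\la JDf,\beta\ra\\
&\ge\|Df\|^2-\lambda^2\|JDf\|^2 .
\end{align*}
By \eqref{eq:formH} and \eqref{eq:formP}, it follows that
\[
\la\Psi,(\HH-\lambda\Upsilon)\Psi\ra\ge Q(f):=\la f,\HH f\ra-\lambda^2\|JDf\|^2 .
\]
Hence it suffices to show that every admissible $f\ge0$ with $\|f\|=1$ satisfies
\begin{equation}\label{eq:goal}
Q(f)\ge e_\alpha-\frac m2\lambda^2-Ch^{6/5}.
\end{equation}

\subsection{Localization of the Field}

Let $Z\subset Y$ be a maximal subset with the property that $\|\varphi_z-\varphi_{z'}\|_*\ge\delta$ for distinct $z,z'\in Z$. Then $d_Z(\phi):=\min_{z\in Z}\|\phi-\varphi_z\|_*\le d(\phi)+\delta$. Define functions on $X$ by
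\[
g_z(\phi):=\big(4-\delta^{-1}\|\phi-\varphi_z\|_*\big)_+\quad(z\in Z),\qquad
g_\infty(\phi):=\min\big\{(\delta^{-1}d_Z(\phi)-2)_+,1\big\}.
\]
At every $\phi$, at least one of them is $\ge1$. By Lemma \ref{lem:norm}(a), each has Lipschitz constant at most $C/\delta$. By Lemma \ref{lem:norm}(d), the points $z\in Z$ with $\|\phi-\varphi_z\|_*\le4\delta$ have mutual distances between $c\delta$ and $C\delta$, so there are at most $C$ of them. Consequently the functions $\chi_j:=g_j/(\sum_ig_i^2)^{1/2}$, with $j\in Z\cup\{\infty\}$, satisfy almost everywhere
\[
\sum_j\chi_j^2=1,\qquad\sum_j\|\nabla\chi_j\|^2\le\frac{\sum_j\|\nabla g_j\|^2}{\sum_jg_j^2}\le C\delta^{-2}.
\]
The IMS formula now gives
\[
\sum_jQ(\chi_jf)=Q(f)+\iint f^2\sum_j\big(\|D\chi_j\|^2-\lambda^2\|JD\chi_j\|^2\big)\le Q(f)+Ch^2\delta^{-2}.
\]
Since $h^2\delta^{-2}=h^{6/5}$, it is enough to prove \eqref{eq:goal} in two cases. In the first, $f$ is supported in $\{d(\phi)\ge\delta\}$. In the second, $f$ is supported in $\{\|\phi-\varphi_z\|_*\le4\delta\}$ for some $z\in Z$.

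In the first case, Theorem \ref{thm:conc} and $\epsilon\ll\delta^2$ give $T:=\la f,\HH f\ra-e^\Pek\ge c\delta^2=ch^{4/5}$. By \eqref{eq:LY},
\[
\lambda^2\|JDf\|^2\le Ch\Lambda^2\la f,\NN f\ra\le Ch^{5/6}(T+1).
\]
As $\frac56>\frac45$, the right side is smaller than $T$ for small $h$. Hence $Q(f)\ge e^\Pek\ge e_\alpha$, which implies \eqref{eq:goal}.

\subsection{Harmonic Approximation}

For the second case we first expand the energy of the electron.

\begin{lem}\label{lem:taylor}
Let $z\in Y$, and let $\eta\in L^2(\R^3)$ be real with $\|\eta\|_*\le4\delta$. Then $K_z[\eta]\le C\delta^2$. Moreover, every real normalized $u\in H^1(\R^3)$ that vanishes outside $B_L$ satisfies
\[
\la u,(-\Delta+V_{\varphi_z+\eta})u\ra\ge e^\Pek-\|\varphi\|^2-2\la\varphi_z,\eta\ra-K_z[\eta]-C\delta^3 .
\]
\end{lem}

\begin{proof}
Since $A_z$ has a gap and $V_\varphi$ is bounded, $\la q,A_zq\ra\ge c\|q\|_{H^1}^2$ for $q\perp\psi_z$. The first claim thus follows from (P3) and Lemma \ref{lem:norm}(b).

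Write $u=s\psi_z+q$ with $q\perp\psi_z$, so that $s^2=1-\|q\|^2$, and let $t:=\la q,A_zq\ra^{1/2}$. Using $\la\psi_z,V_\eta\psi_z\ra=-2\la\varphi_z,\eta\ra$, we find
\[
\la u,(A_z+V_\eta)u\ra+2\la\varphi_z,\eta\ra=t^2+2s\la q,V_\eta\psi_z\ra+\la q,V_\eta q\ra-\|q\|^2\la\psi_z,V_\eta\psi_z\ra .
\]
By (P3), the second term on the right is at least $-2tK_z[\eta]^{1/2}$. On $B_{3L}$ we have $\omega\le4$, while outside this ball $q=-s\psi_z$ is exponentially small in $L$. Hence $\|\omega q\|\le4\|q\|+Ch$, and Lemma \ref{lem:norm}(b) bounds the last two terms in modulus by $C\delta(t^2+h^2)$. The right side is therefore at least
\[
(1-C\delta)t^2-2tK_z[\eta]^{1/2}-Ch^2\ge-\frac{K_z[\eta]}{1-C\delta}-Ch^2\ge-K_z[\eta]-C\delta^3 .\qedhere
\]
\end{proof}

Now let $f$ be supported where $\eta:=\phi-\varphi_z$ satisfies $\|\eta\|_*\le4\delta$, and set
\[
n:=\|(D-\varphi_z)f\|^2,\qquad\kappa:=\iint K_z[\eta]f^2\le C\delta^2 .
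\]
For an affine map $G:X\to X$, Gaussian integration by parts reads
\begin{equation}\label{eq:ibp}
2\iint f\la G,Df\ra=\iint\Big(2\la G,\phi\ra-\frac h2\operatorname{div}G\Big)f^2 .
\end{equation}
With $G=\varphi_z\in X$, this gives $n=\|Df\|^2-\|\varphi\|^2-2\iint\la\varphi_z,\eta\ra f^2$. Applying Lemma \ref{lem:taylor} for each fixed $\phi$ in \eqref{eq:formH}, we obtain
\[
\la f,\HH f\ra\ge e^\Pek+n-\kappa-C\delta^3 .
\]
Since $\varphi$ is radial, $\|J\varphi_z\|^2\le\|\partial_1\varphi\|^2=\frac m2$. Hence $\|JDf\|\le\sqrt{m/2}+\Lambda\sqrt n$, and
\[
\lambda^2\|JDf\|^2\le\frac m2\lambda^2+Ch\Lambda\sqrt n+Ch\Lambda^2n\le\frac m2\lambda^2+\delta n+C\delta^3 .
\]
In the last step we used $h\Lambda^2\ll\delta$ and $h^2\Lambda^2\delta^{-1}\le\delta^3$. Combining these bounds with $\delta\kappa\le C\delta^3$ yields
\begin{equation}\label{eq:near}
Q(f)\ge e^\Pek-\frac m2\lambda^2+(1-\delta)(n-\kappa)-C\delta^3 .
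\end{equation}

It remains to bound $n-\kappa$. Let $K_X$ be the compression of $K_z$ to $X$, and let $M:=1-\sqrt{1-K_X}$, so that $2M-M^2=K_X$. By \eqref{eq:ibp} with $G=M\eta$,
\[
0\le\|(D-\varphi_z-M\eta)f\|^2=n-\iint\la\eta,(2M-M^2)\eta\ra f^2+\frac h2\Tr M=n-\kappa+\frac h2\Tr M .
\]
By the min-max principle, the eigenvalues of $K_X$ in decreasing order are at most those of $K$. Therefore $0\le\Tr M\le\Tr[1-\sqrt{H^\Pek}]$. Inserting this into \eqref{eq:near} and recalling that $\delta^3=h^{6/5}$, we arrive at \eqref{eq:goal}. This completes the proof of Theorem \ref{thm:lagr}. \qed

\appendix
\section{Auxiliary Results}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:coerc}]
Let $s\in\R^3$ and $\theta\in\R$, and put $t:=\|u-e^{i\theta}\psi_s\|_{H^1}$. By (P2), it suffices to find $y\in Y$ with $\|u-\psi_y\|_{H^1}\le C(t+h)$.

Since $u\ge0$, we have $\|u-\psi_s\|\le t$. Hence $|1-e^{i\theta}|\le2t$ and $\|u-\psi_s\|_{H^1}\le Ct$. If $|s|\le\frac32L$, we take $y\in Y$ with $|y-s|\le h$, so that $\|\psi_s-\psi_y\|_{H^1}\le Ch$. If $|s|>\frac32L$, then $t\ge\frac12$ because $u$ vanishes outside $B_L$. In this case $y=0$ satisfies $\|u-\psi_0\|_{H^1}\le t+2\|\psi\|_{H^1}\le Ct$.
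\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:norm}]
(a) The four components of $(U_\phi(x),\nabla U_\phi(x))$ have the form $\la\gamma_j(\cdot-x),\phi\ra$, with real functions $\gamma_j$ such that $\sum_j|\widehat\gamma_j(k)|^2=C|k|^{-2}(1+|k|^2)^{-1}$. Therefore
\begin{equation}\label{eq:gamma}
\|\gamma_j\|^2\le C,\qquad\|\gamma_j^>\|^2\le\frac C\Lambda,\qquad
\|\gamma_j(\cdot-x)-\gamma_j\|^2\le C\int\frac{\min\{1,|k|^2|x|^2\}}{|k|^4}\dd k\le C|x| .
\end{equation}
The first two bounds give (a).

(b) For $\rho\in C_c^\infty(\R^3)$ we have $\la\phi,v*\rho\ra=\int(U_\phi\rho+\nabla U_\phi\cdot\nabla\rho)$. This identity extends to $\rho\in W^{1,1}(\R^3)$, because $U_\phi$ and $\nabla U_\phi$ are bounded and $\|v*\rho\|\le C\|\rho\|_{L^{6/5}}\le C\|\rho\|_{W^{1,1}}$. Hence
\[
|\la\phi,v*\rho\ra|\le\|\phi\|_*\int\omega\,(|\rho|+|\nabla\rho|).
\]
For $y\in Y$ we have $\omega(x)\le3+|x-y|$, so $\|\omega\psi_y\|+\|\omega\nabla\psi_y\|\le C$ by (P1). Both claims now follow from the Cauchy--Schwarz inequality, with $\rho=\psi_yq$ and $\rho=q^2$.

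(c) We use Dudley's entropy bound \cite{Du} in the following form, see \cite[Chapter 11]{LeT}. Let $(\Gamma_x)$ be a centered Gaussian process with continuous paths and variances at most $s^2$. Suppose that its index set can be covered by $N(\tau)$ balls of radius $\tau$ in the metric $(\EE|\Gamma_x-\Gamma_{x'}|^2)^{1/2}$. Then
\[
\Big(\EE\sup_x|\Gamma_x|^2\Big)^{1/2}\le C\int_0^s\sqrt{\log(1+N(\tau))}\dd\tau .
\]
We apply this on $B_R$ to $\Gamma_x=\la\gamma_j(\cdot-x),\zeta\ra$, in which case we put $b:=1$, and to $\Gamma_x=\la\gamma_j(\cdot-x),\zeta^>\ra$, in which case we put $b:=\Lambda$. For every $X$ and every real $g\in L^2(\R^3)$, the variance of $\la g,\zeta\ra$ is at most $\frac h4\|g\|^2$. By \eqref{eq:gamma} we can therefore take $s^2=Ch/b$ and $N(\tau)\le(1+ChR/\tau^2)^3$. This gives
\[
\EE\sup_{x\in B_R}|\Gamma_x|^2\le Chb^{-1}\log(2+bR).
\]
Since $\sup_x\omega(x)^{-2}|\Gamma_x|^2\le4\sum_{l\ge0}4^{-l}\sup_{x\in B_{2^lL}}|\Gamma_x|^2$, and $bL$ is a fixed power of $h^{-1}$, the claim follows.

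(d) The upper bound follows from (a) and $\varphi\in H^1(\R^3)$. For the lower bound, the first inequality in \eqref{eq:lip}, which uses only (b), can be applied with $u=\psi_{y'}$ and $\phi=\varphi_{y'}-\varphi_y$. It gives
\[
\|\varphi_y-\varphi_{y'}\|^2\le C\|\varphi_y-\varphi_{y'}\|_*\min\{|y-y'|,1\}.
\]
The function $s\mapsto\|\varphi_s-\varphi\|^2$ is continuous and positive for $s\ne0$. It behaves like $\frac m2|s|^2$ at the origin and tends to $2\|\varphi\|^2$ at infinity. Thus $\|\varphi_y-\varphi_{y'}\|^2\ge c\min\{|y-y'|,1\}^2$, which completes the proof.
\end{proof}

\end{document}
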